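\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[table]{xcolor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\operatorname{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\cone}{\mathcal{K}}
\newcommand{\cut}{\trianglerighteq}

\begin{document}

\title{Degree Tables for Thin Matrix Multiplication:\\ One Product per Entry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study thin matrix multiplication, in which a $K\times M$ matrix is multiplied by an $M\times L$ matrix and $M$ is small. A bilinear algorithm needs at least $KL$ multiplications, one for each entry of the result. For $K=L$, Brockett and Dobkin showed in 1976 that $K^2+o(K^2)$ suffice when $M$ is logarithmic in $K$. For $M=K^\alpha$, recent work gives $O(K^2)$ when $\alpha<0.172$, and $K^{2+o(1)}$ in a larger range.

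We prove that $K^2+O(K^{2-\varepsilon})$ multiplications suffice, over every field and for every $\alpha<1/2$, where $\varepsilon>0$ depends on $\alpha$. This determines the rank of thin matrix multiplication asymptotically. Our algorithms are built from an addition table that resembles the degree tables of secure distributed matrix multiplication. The table gives each entry one product of its own and confines the unwanted terms to a small set of degrees. We reach the full range of $\alpha$ by combining it with a version of the recent polynomial-product method in which the decoding matrix stays sparse up to low rank.
\end{abstract}

\section{Introduction}

We are given matrices $A=(a_{i,r})\in\F^{K\times M}$ and $B=(b_{r,j})\in\F^{M\times L}$ and want their product. A \emph{bilinear algorithm} forms $N$ products, each of a linear form in $A$ with a linear form in $B$. It then obtains the entries of $AB$ by applying a $KL\times N$ \emph{decoding matrix} to these products. The least possible $N$ is the rank $\R(K,M,L)$. The same algorithm works on blocks, so $N$ also counts the servers needed when each server multiplies one pair of coded blocks.

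The entries of $AB$ are linearly independent forms, so $\R(K,M,L)\ge KL$, with equality for $M=1$. Our question is how large the \emph{width} $M$ can be while the rank remains $(1+o(1))KL$. In that regime an inner product of length $M$ costs a single multiplication on average.

A similar count arises in secure distributed matrix multiplication. There the $KL$ wanted products are mixed with unwanted ones that involve random masks. D'Oliveira, El Rouayheb, Heinlein and Karpuk~\cite{gasp,tables} record all products in an addition table, the \emph{degree table}. They choose its rows and columns from generalized arithmetic progressions, so that the wanted products stay apart while the unwanted ones fall on few degrees. The cost is $KL$ plus the number of these degrees.

We bound the rank with a similar table, and borrow the name. Rows of $A$ and columns of $B$ are indexed by an abelian group, and the cell $(i,j)$ has degree $i+j$. We multiply sums of variables taken along a progression, as in Table~\ref{tab:problem}. The progression is chosen so that every cross term has its degree in one small set. All terms with these degrees are computed once and shared by the whole algorithm.

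\begin{table}[h]
\centering
\begin{tabular}{c|ccc}
 & $j$ & $j-\delta$ & $j-\delta'$\\
\midrule
$i$ & \cellcolor{red!25}$c$ & \cellcolor{gray!25}$c-\delta$ & \cellcolor{gray!25}$c-\delta'$\\
$i+\delta$ & \cellcolor{gray!25}$c+\delta$ & \cellcolor{red!25}$c$ & \cellcolor{gray!25}$c+\delta-\delta'$\\
$i+\delta'$ & \cellcolor{gray!25}$c+\delta'$ & \cellcolor{gray!25}$c+\delta'-\delta$ & \cellcolor{red!25}$c$\\
\bottomrule
\end{tabular}
\caption{Part of a degree table, with $c=i+j$. The red cells are wanted. The shifts may depend on $c$, and must put all gray degrees in a small set that does not depend on $c$.}
\label{tab:problem}
\end{table}

\subsection{Related Work}

Hopcroft and Kerr~\cite{hk} proved $\R(K,2,K)\le \frac32K^2+O(K)$. Brockett and Dobkin~\cite{bd} obtained $K^2+o(K^2)$ for widths up to $\log K$. Coppersmith~\cite{cop} reached polynomial width at the price of a larger bound, $O(K^2\log^2K)$ for $M=K^{\alpha}$ and $\alpha<0.172$. The recent paper~\cite{thin} asks how close the rank can come to $K^2$, and removes the logarithms in Coppersmith's range, leaving a constant factor that depends on $\alpha$. We know of no earlier bound with leading constant $1$ for any fixed $\alpha>0$.

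The supremum of the $\alpha$ for which the rank is $K^{2+o(1)}$ is the \emph{dual exponent}. OpenAI proved that it exceeds $0.465$ in characteristic zero~\cite{oa1}, and then bounded the square exponent by $9/4$ through an analysis of polynomial products~\cite{oa2}. Uzna\'nski~\cite{uzn} extended that analysis to rectangular shapes. To our understanding it gives dual exponent at least $1/2$, and we do not claim that threshold as ours. According to~\cite{thin}, Vassilevska Williams has derived a matching upper bound on the dual exponent.

Several of our tools are borrowed. The cuts in Lemma~\ref{lem:cut}, the principle of separating pieces that share variables, and the shape of the recursion in Theorem~\ref{thm:yield} are adapted from the method of~\cite{oa2}. The progressions in Theorem~\ref{thm:explicit} are an additive form of the induced matchings of Alon, Moitra and Sudakov~\cite{ams}. We use them like the disjoint recovery sets of PIR codes~\cite{fvy}, and cancelling shared cross terms goes back to~\cite{hk,pan}. The non-rigidity of Kronecker powers is due to Alman and Williams~\cite{aw} and Alman~\cite{alman}. Splitting a thin product into private and shared parts is an idea of Alman and Vassilevska Williams~\cite{avw}. Our account of the 2026 papers rests on abstracts, excerpts and recollection, and we use nothing from them without proof.

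\subsection{Summary of Results}

\begin{itemize}
\item {\bf Constructions:} We give degree tables whose algorithms use $(1+1/M)K^2$ products for $K=M^{96}$. This already carries the result of Brockett and Dobkin to polynomial width.
\item {\bf Lossless reductions:} Bounds on exponents allow a factor $K^{o(1)}$ and say nothing about decoding. We give separation operations that lose almost no outputs. With them we obtain, for every $\alpha<1/2$, algorithms whose decoding matrices are sparse up to low rank.
\item {\bf Asymptotic rank formula:} Combining the two, we prove $\R(K,K^\alpha,K)=K^2+O(K^{2-\varepsilon})$ for every $\alpha<1/2$ and every field.
\end{itemize}

\section{Main Results}

We start with the tables.

\begin{definition}\label{def:table}
A \emph{degree table} of width $M$ and chain length $s$ consists of a finite abelian group $\G$, a set $I\subseteq\G$ of \emph{noise degrees}, and, for each $c\in\G\setminus I$, subgroups $\Lambda_1(c),\dots,\Lambda_{M-1}(c)$ of order $s$, called the \emph{chains} of $c$, such that
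\begin{enumerate}
\item two different chains of $c$ meet only in $0$, and
\item $c+\delta-\delta'\in I$ whenever $\delta\ne\delta'$ lie in the union of the chains of $c$.
\end{enumerate}
\end{definition}

The cost of a table is governed by its chain length and its number of noise degrees.

\begin{theorem}\label{thm:count}
If there is a degree table of width $M$ and chain length $s$ with $|\G|=K$, then over every field
\[
\R(K,M,K)\le K(K-|I|)\Big(1+\frac{M-1}{s}\Big)+M^2K|I|.
\]
\end{theorem}

Long chains and few noise degrees can be had together.

\begin{theorem}\label{thm:explicit}
Let $M\ge2$ be a power of two and $K=M^{96}$. Over every field, $\R(K,M,K)\le(1+1/M)K^2$.
\end{theorem}

To pass to larger widths, we first reduce long inner products to short ones.

\begin{theorem}\label{thm:sparse}
Fix a field and $0<\alpha<1/2$. For an infinite sequence of integers $n$ there are bilinear algorithms for the $n\times\lceil n^\alpha\rceil\times n$ product with $n^{2+o(1)}$ products and the following property. For every $\mu>0$ there is $\gamma>0$ such that, for all large $n$ in the sequence, the decoding matrix is the sum of a matrix with at most $n^\mu$ nonzero entries in each row and a matrix of rank at most $n^{2-\gamma}$.
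\end{theorem}

Together these give our main theorem.

\begin{theorem}\label{thm:main}
Fix a field and $0<\alpha<1/2$. There are $\varepsilon>0$ and $C$ such that, whenever $K\ge L$ and $M\le L^\alpha$,
\[
KL\le\R(K,M,L)\le KL\,(1+CL^{-\varepsilon}).
\]
\end{theorem}

The rank is symmetric in its three arguments, so the theorem also covers the $K\times K$ by $K\times K^\alpha$ product studied in~\cite{thin}. No such statement can hold beyond the dual exponent. Our $\varepsilon$ is very small, and we determine neither its best value nor what happens at $\alpha=1/2$. Only multiplications are counted.

\section{Notation}

We write $[n]=\{0,\dots,n-1\}$, and $H(q)$ for the entropy of a probability vector in nats.

A \emph{system} $T$ is a finite list of bilinear forms, its \emph{outputs}, in \emph{left variables} $x$ and \emph{right variables} $y$. We identify systems that differ by renaming variables and outputs. The variables and outputs of $T\otimes U$ are pairs, with multiplied coefficients. An \emph{instance} of $T$ arises by substituting linear forms in new left variables for its left variables, and likewise on the right. The \emph{mirror} of $T$ exchanges left and right. A \emph{graph} is a system whose outputs are distinct monomials $x_iy_j$. Table~\ref{tab:notation} lists the systems we use.

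\begin{table}[h]
\centering
\begin{tabular}{ll}
Symbol & Definition\\
\toprule
$|T|$ & Number of outputs of $T$.\\
$\langle m\rangle$ & The outputs $x_iy_i$ for $i\in[m]$.\\
$X(m)$, $Y(m)$ & The outputs $xy_j$ for $j\in[m]$, and the mirror system.\\
$Z(m)$ & The single output $\sum_{i\in[m]}x_iy_i$.\\
$\langle K,M,L\rangle$ & The matrix product, equal to $Y(K)\otimes Z(M)\otimes X(L)$.\\
$P(a,b)$ & The outputs $\sum_{i+j=o}x_iy_j$ for $o\in[a+b-1]$, where $i\in[a]$, $j\in[b]$.\\
$Q(a,b)$, $Q'(a,b)$ & The outputs $\sum_{i\in[a]}x_iy_{i+j}$ for $j\in[b]$, and the mirror system.\\
\bottomrule
\end{tabular}
\caption{Systems used in the paper.}
\label{tab:notation}
\end{table}

\section{A Motivating Example: $M=2$}

Take $\G=\F_2^d$ and $I=\{0\}$, so the noise cells form the diagonal. Give each $c\ne0$ the chain $\{0,c\}$. For $i\ne j$ consider
\[
(a_{i,0}+a_{j,1})(b_{0,j}-b_{1,i})+(a_{i,1}+a_{j,1})(b_{1,j}+b_{1,i}).
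\]
The term $a_{j,1}b_{1,i}$ cancels. What remains is the entry $a_{i,0}b_{0,j}+a_{i,1}b_{1,j}$, plus terms from the diagonal cells $(i,i)$ and $(j,j)$. The first product belongs to $(i,j)$ alone, while the second also serves $(j,i)$. The total is $\frac32K^2+O(K)$, as in~\cite{hk}.

A longer chain lets more cells share the second product. Take $\G=(\F_2^d)^3$, and let $I$ consist of the triples with at least two zero coordinates. For $c=(c_1,c_2,c_3)\notin I$ use the chain
\[
\{0,\ (c_1,c_2,0),\ (c_1,0,c_3),\ (0,c_2,c_3)\}.
\]
Adding a nonzero element of this chain to $c$ erases two coordinates. Since $|I|\le3K^{1/3}$, Theorem~\ref{thm:count} gives $\frac54K^2+O(K^{4/3})$. This chain comes from the even-weight code of length three, and the general construction uses a longer code.

\section{Algorithms from Degree Tables}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Index the inner dimension by $[M]$. First compute all \emph{noise products} $a_{i,r}b_{r',j}$ with $i+j\in I$. There are $M^2K|I|$ of them, and they give the entries whose degree is in $I$. We write $\equiv$ for equality modulo their span.

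Let $c=i+j\notin I$, and abbreviate $\Lambda_r=\Lambda_r(c)$. For $1\le r<M$, the second condition of Definition~\ref{def:table} gives
\begin{equation}\label{eq:chain}
\Big(\sum_{\delta\in\Lambda_r}a_{i+\delta,r}\Big)\Big(\sum_{\delta\in\Lambda_r}b_{r,j-\delta}\Big)\equiv\sum_{\delta\in\Lambda_r}a_{i+\delta,r}b_{r,j-\delta}.
\end{equation}
This product depends only on $c$, $r$ and the coset $i+\Lambda_r$. Each degree therefore needs $(M-1)K/s$ such products.

The cell $(i,j)$ also gets one product of its own:
\begin{multline}\label{eq:own}
\Big(a_{i,0}+\sum_{r\ge1}\sum_{\delta\in\Lambda_r\setminus\{0\}}a_{i+\delta,r}\Big)\Big(b_{0,j}-\sum_{r\ge1}\sum_{\delta\in\Lambda_r\setminus\{0\}}b_{r,j-\delta}\Big)\\
\equiv a_{i,0}b_{0,j}-\sum_{r\ge1}\sum_{\delta\in\Lambda_r\setminus\{0\}}a_{i+\delta,r}b_{r,j-\delta}.
\end{multline}
Here the first condition makes the shifts in each factor distinct, and the second makes every cross term a noise product. Adding \eqref{eq:own} and the $M-1$ products \eqref{eq:chain} leaves $\sum_{r\in[M]}a_{i,r}b_{r,j}$.
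\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $M=2^t$. A Hamming ball of radius $6t$ in $\F_2^{24t}$ has at most $2^{0.82\cdot24t}<2^{20t}$ points. The greedy construction thus gives a linear code $\mathcal C\subseteq\F_2^{24t}$ of dimension $4t$ and minimum distance at least $6t$.

Take $\G=(\F_2^4)^{24t}$, of order $K=M^{96}$. Let $I$ be the set of words with at least $6t$ zero coordinates. Then
\[
|I|\le\binom{24t}{6t}16^{-6t}K\le K/M^4.
\]
For $c\notin I$ and $\sigma\in\mathcal C$, let $\sigma c$ agree with $c$ on the support of $\sigma$ and vanish elsewhere. The map $\sigma\mapsto\sigma c$ is additive. It is injective because $c$ has fewer than $6t$ zero coordinates. For $\sigma\ne0$ the word $c+\sigma c$ vanishes on the support of $\sigma$, so it lies in $I$.

As an additive group, $\mathcal C$ is a plane over the field with $s=M^2$ elements. Choose $M-1$ distinct lines through its origin, and let the chains of $c$ be their images. Both conditions of Definition~\ref{def:table} hold. Theorem~\ref{thm:count} bounds the rank by $K^2(1+(M-1)/M^2+1/M^2)$.
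\end{proof}

\section{From Sparse Decoding to One Product per Entry}

In this section we deduce Theorem~\ref{thm:main} from Theorems~\ref{thm:explicit} and~\ref{thm:sparse}. Fix $\alpha<\beta<1/2$. Let $\mu$ be the reciprocal of a positive integer, small enough that $(1+384\mu)\alpha<\beta$. Apply Theorem~\ref{thm:sparse} with $\beta$ and $\mu$ to get $\gamma$. Fix $n$ in the sequence so large that the stated splitting holds, the algorithm has $N\le n^{2+\gamma\mu/2}$ products, $n^{\gamma\mu/2}\ge4$, and $n^\mu\ge2$. Put $p=\lceil n^\beta\rceil\le n$.

\begin{lemma}\label{lem:span}
For every positive multiple $m$ of $1/\mu$, the outputs of $\langle n^m,p^m,n^m\rangle$ lie in the span of at most $(1+2^{-m})n^{2m}$ bilinear forms, each of rank at most $n^{4\mu m}$.
\end{lemma}

\begin{proof}
The splitting of the decoding matrix writes $\langle n,p,n\rangle$ as an outputwise sum $T_1+T_2$. Each output of $T_1$ has rank at most $n^\mu$. The outputs of $T_2$ span a space of dimension at most $n^{2-\gamma}$, and each has rank at most $np\le n^2$. The outputs of both lie in the span of the $N$ products.

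Expand the $m$th tensor power as $\sum_{E\subseteq[m]}T_E$, where $T_E$ has $T_2$ in the positions of $E$ and $T_1$ elsewhere. The sum of the terms with $|E|<\mu m$ has $n^{2m}$ outputs, each of rank at most $2^mn^{\mu m}n^{2\mu m}\le n^{4\mu m}$.

If $|E|\ge\mu m$, use a basis of the outputs of $T_2$ in $\mu m$ positions of $E$, and the $N$ products in all other positions. This places the outputs of $T_E$ in the span of at most
\[
n^{(2-\gamma)\mu m}N^{(1-\mu)m}\le n^{2m}n^{-\gamma\mu m/2}\le4^{-m}n^{2m}
\]
forms of rank at most $n^{2\mu m}$. There are at most $2^m$ such sets $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ be the power of two with $n^{4\mu m}\le\rho<2n^{4\mu m}$, so that $\rho\ge2^m$. Put $K_m=n^m\rho^{96}$. The tensor product of a form of rank at most $\rho$ with $\langle\rho^{96},1,\rho^{96}\rangle$ is an instance of $\langle\rho^{96},\rho,\rho^{96}\rangle$. Applying Theorem~\ref{thm:explicit} to each form of Lemma~\ref{lem:span} gives
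\[
\R(K_m,p^m,K_m)\le(1+2^{-m})^2K_m^2.
\]
Given $L$, let $m$ be the least positive multiple of $1/\mu$ with $n^{\beta m}\ge L^\alpha$. Then $p^m\ge M$ and $K_m=O(L^{(1+384\mu)\alpha/\beta})$. Hence $K_m/L$ and $2^{-m}$ are both $O(L^{-\varepsilon})$ for some $\varepsilon>0$. Padding with zeros and cutting the result into $K_m\times K_m$ blocks, we get
\[
\R(K,M,L)\le(K+K_m)(L+K_m)(1+2^{-m})^2=KL(1+O(L^{-\varepsilon})).\qedhere
\]
\end{proof}

\section{Lossless Reductions}\label{sec:red}

The rest of the paper proves Theorem~\ref{thm:sparse}. Here we develop operations that preserve the property of being sparse up to low rank. The low-rank part must stay small compared with the number of outputs, so an operation may discard only a subexponential factor of them. Asymptotic notation now refers to $k\to\infty$.

\subsection{Reductions}

\begin{definition}\label{def:red}
For sequences of systems, we write $(T_k)\to(U_k)$ if $|U_k|=e^{o(k)}|T_k|$ and the outputs of $U_k$ are obtained by applying a matrix $W_k$ to the outputs of $e^{o(k)}$ instances of $T_k$, where the matrices satisfy the following condition. For every $\mu>0$ there is $\gamma>0$ such that, for large $k$, $W_k$ is the sum of a matrix with at most $e^{\mu k}$ nonzero entries in each row and a matrix of rank at most $e^{-\gamma k}|T_k|$.
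\end{definition}

Here $e^{o(k)}$ means a positive factor whose logarithm is $o(k)$ in absolute value. If integer weights are given to the variables and outputs of a system, the weight of a term $x_iy_j$ in an output is the sum of the three weights involved.

\begin{lemma}\label{lem:basic}
The relation $\to$ is transitive and is preserved by tensoring both sides with a third sequence. Moreover, the following are reductions.
\begin{enumerate}
\item Passing to an instance, and deleting outputs so that a fraction $e^{-o(k)}$ remains.
\item Adding or removing a nonzero tensor factor with $e^{o(k)}$ variables and outputs.
\item Keeping only the terms of weight zero, for weights of absolute value $O(k)$.
\item $(T^{\otimes k})\to(U^{\otimes k})$, if $T$ and $U$ are fixed and the outputs of $U$ arise from an instance of $T$ through an invertible matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
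See the Appendix.
\end{proof}

We use additive notation for sequences. For $\theta\ge0$, the symbols $\theta\sS,\theta\sX,\theta\sY,\theta\sZ$ stand for $\langle m_k\rangle,X(m_k),Y(m_k),Z(m_k)$ with $m_k=e^{\theta k+o(k)}$. For a fixed nonzero system $T$, the symbol $\theta T$ stands for its tensor powers with exponent $\theta k+o(k)$. By parts 1 and 2 of the lemma, the error terms do not matter. The symbol $\theta\sJ$ stands for \emph{some} sequence of graphs with $e^{\theta k+o(k)}$ outputs. A sum stands for a tensor product. Reductions can be added, and they can be multiplied by any $\theta>0$ by replacing $k$ with $\lceil\theta k\rceil$.

For example, evaluation and interpolation at $a+b-1$ points give, by part 4,
\begin{equation}\label{eq:interp}
\ln(a+b-1)\,\sS\to P(a,b)
\end{equation}
over any field with that many elements.

\subsection{Cutting the Table of an Arithmetic Progression}

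The system $P(a,b)$ collects the cells of the addition table of $[a]$ and $[b]$ by degree. We cut it, and the related system $Q(a,b)$, into smaller systems of the same kinds.

A \emph{left join} of $T_1,\dots,T_r$ is a system whose outputs split into $r$ lists, which are copies of the $T_t$ and have no right variables in common. An \emph{output join} is an outputwise sum of copies of the $T_t$ that have no variables in common.

We write $T\cut U$ if, after invertible linear changes of its left variables, right variables and outputs, $T$ has weights for which all terms are nonnegative and the terms of weight zero form $U$. Adding weights over tensor factors and using parts 3 and 4 of Lemma~\ref{lem:basic} shows that $T\cut U$ implies $T\to U$.

\begin{lemma}\label{lem:cut}
Let $a,b,h,h',r\ge1$ and $\pi=h+h'+a-1$. Over every field:
\begin{enumerate}
\item $P(a,b)\otimes X(2)\cut$ a left join of $P(a,b+1)$ and $P(a,b-1)$, if $b\ge2$.
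\item $Q(a,b)\otimes X(2)\cut$ a left join of $Q(a,b+1)$ and $Q(a,b-1)$, if $b\ge2$.
\item $Q(a,b)\otimes Z(2)\cut$ an output join of $Q(a+1,b)$ and $Q(a-1,b)$, if $a\ge2$.
\item $P(a,h+r\pi)\cut$ a left join of $r+1$ copies of $P(a,h)$ and $r$ copies of $Q(a,h')$.
\item $Q(a,h'+r\pi)\cut$ a left join of $r+1$ copies of $Q(a,h')$ and $r$ copies of $P(a,h)$.
\item $Q(h+r(2h+b-1),b)\cut$ an output join of $r+1$ copies of $Q(h,b)$ and $r$ copies of $Q'(h,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

\subsection{Separating the Pieces}

The pieces of a join still share variables or outputs. We separate them with a second addition table. A separation that lost a constant factor of the outputs in each copy of this table would be useless for Definition~\ref{def:red}. We therefore keep the boundary cells of the table, at the cost of a small graph factor.

\begin{lemma}\label{lem:sep}
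Let $r\ge2$ and $\eta>0$.
\begin{enumerate}
\item Suppose $T\cut$ a left join of $T_1,\dots,T_r$, and let $q_t=|T_t|/|T|$. There are $\sigma,\sigma',\xi,\zeta\ge0$ with $|\xi-H(q)|<\eta$ and $\zeta<\eta$ such that
\[
T+\sigma\sS\to\sum_tq_tT_t+\sigma'\sS+\xi\sX+\zeta\sJ.
\]
\item Suppose $T\cut$ an output join of $T_1,\dots,T_r$, and let $q$ be any positive probability vector. There are $\sigma,\sigma',\xi\ge0$ with $|\xi-H(q)|<\eta$ such that
\[
T+\sigma\sS\to\sum_tq_tT_t+\sigma'\sS+\xi\sZ.
\]
\end{enumerate}
The coefficients do not depend on the field, and the reductions hold over every sufficiently large field.
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

\section{Reaching Every Width Below the Square Root}\label{sec:yield}

We now combine these reductions into a cycle. It consumes independent products $\sS$, and it produces the three factors $\sX,\sY,\sZ$ of a matrix product. We show that a good cycle exists by studying prices.

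\subsection{Moves and Prices}

Consider the real vector space with formal basis $\sS,\sX,\sY,\sZ,\sJ$ and $P(a,b),Q(a,b),Q'(a,b)$ for $a,b\ge1$. A \emph{move} is one of the following reductions, or the mirror of one.
\begin{itemize}
\item The reductions \eqref{eq:interp} and $\sS\to\sX$.
\item The reductions that Lemma~\ref{lem:sep} gives for the six cuts of Lemma~\ref{lem:cut}. Factors $X(2)$ and $Z(2)$ are written as $(\ln2)\sX$ and $(\ln2)\sZ$.
\item The \emph{discarding} moves $\sS\to\sJ$, $\sX\to\sJ$, $\sZ\to0$, and $T\to(\ln|T|)\sJ$ for $T=P(a,b)$ or $Q(a,b)$.
\end{itemize}
To discard $P(a,b)$, give $x_i$ weight $i$, and weight each output so that only its term with least $i$ has weight zero. To discard $Q(a,b)$, set $x_i=0$ for $i>0$.

Let $\cone$ be the set of finite nonnegative combinations of the vectors $u'-u$, over all moves $u\to u'$. Let $\mathcal R$ be the span of $\sS,\sX,\sY,\sZ,\sJ$, and put $\cone_0=\cone\cap\mathcal R$. No move consumes $\sJ$, so $w_{\sJ}\ge0$ for all $w\in\cone$. Define the \emph{yield}
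\[
x^*=\sup\Big\{\frac{w_{\sZ}-w_{\sJ}}{w_{\sX}+w_{\sY}}:\ w\in\cone_0,\ w_{\sX}+w_{\sY}>0\Big\}.
\]
The move $\sS\to\sX$ shows that $x^*\ge0$.

\begin{lemma}\label{lem:price}
Suppose $x=x^*$ is finite. There is a mirror-invariant real function $\varphi$ on the systems $P,Q,Q'$ with $\varphi(T)\ge-\ln|T|$ and $\varphi(P(a,b))\le0$, and with the following property. Put
\[
\Phi(T)=|T|\big(\varphi(T)+x\ln|T|\big),\qquad E(a,b)=e^{\varphi(Q(a,b))},
\]
and abbreviate $\Phi_P(a,b)=\Phi(P(a,b))$ and $\Phi_Q(a,b)=\Phi(Q(a,b))$. Then, for all $a,b,h,h'\ge1$ and $F\in\{\Phi_P,\Phi_Q\}$,
\begin{align}
F(a,b+1)-F(a,b)&\ge\frac{\Phi_P(a,h)+\Phi_Q(a,h')}{h+h'+a-1},\label{eq:slope1}\\
E(a+1,b)-E(a,b)&\ge\frac{2E(h,b)}{2h+b-1}.\label{eq:slope2}
\end{align}
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

\subsection{A Lower Bound on the Yield}

\begin{theorem}\label{thm:yield}
The yield satisfies $x^*\ge1/4$.
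\end{theorem}

\begin{proof}
Assume that $x=x^*$ is finite. For $a\ge1$ put $d=2a-1$ and
\[
m_a=\frac{\Phi_P(a,a)+\Phi_Q(a,d)}{2d}.
\]
Taking $h=a$ and $h'=d$ in \eqref{eq:slope1} shows that every increment of $\Phi_P(a,\cdot)$ or $\Phi_Q(a,\cdot)$ is at least $m_a$. Mirror invariance gives $\Phi_P(a+1,a)=\Phi_P(a,a+1)$, so
\[
\Phi_P(a+1,a+1)\ge\Phi_P(a,a)+m_a+m_{a+1}.
\]
Taking $h=a$ and $b=d$ in \eqref{eq:slope2} gives $E(a+1,d)\ge(1+1/d)E(a,d)$. Hence
\[
\Phi_Q(a+1,d+2)\ge\Phi_Q(a+1,d)+2m_{a+1}\ge\Phi_Q(a,d)+d\ln(1+1/d)+2m_{a+1}.
\]
The left sides of these two displays add up to $2(d+2)m_{a+1}$. Adding and rearranging yields
\[
(4a-1)(m_{a+1}-m_a)\ge d\ln(1+1/d)\ge1-\frac1{2d}.
\]
Therefore $m_a\ge\frac14\ln a-O(1)$ as $a\to\infty$.

On the other hand, the bounds on $\varphi$ give, for every $t\ge1$,
\[
t\,m_a\le\Phi_P(a,a+t)-\Phi_P(a,a)\le x(d+t)\ln(d+t)+(1-x)d\ln d.
\]
With $t=d\lceil\ln d\rceil$ this becomes $m_a\le x\ln a+o(\ln a)$. Comparing the two estimates gives $x\ge1/4$.
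\end{proof}

\subsection{Running the Cycle}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Since $\alpha/2<1/4$, Theorem~\ref{thm:yield} gives $w\in\cone_0$ with $w_{\sZ}-w_{\sJ}>\frac\alpha2(w_{\sX}+w_{\sY})>0$. After adding its mirror we may assume $w_{\sX}=w_{\sY}=v>0$. Then
\begin{equation}\label{eq:gain}
w_{\sZ}>\alpha v+w_{\sJ}\ge\alpha(v+w_{\sJ}).
\end{equation}
Every move preserves the exponential growth rate of the number of outputs, so $w_{\sS}=-(2v+w_{\sJ})$.

Write $w=\sum_i\theta_i(u_i'-u_i)$ as a finite combination of moves, and put $\kappa=\sum_i\theta_iu_i$. Performing all these moves gives $\kappa\to\kappa+w$. Repeating them $t$ times, with enough extra copies of $\sS$, gives
\begin{equation}\label{eq:cycle}
\kappa+t(2v+w_{\sJ})\sS\to\kappa+t(v\sX+v\sY+w_{\sZ}\sZ+w_{\sJ}\sJ).
\end{equation}

We next supply $\kappa$. Each basis symbol other than $\sJ$ can be obtained from a multiple of $\sS$, together with some multiple of $\sJ$. This is immediate for $\sS,\sX,\sY$ and $P(a,b)$. For $Q(a,b)$, start from $P(a,a+b+1)$ and apply cut 4 with $r=h=1$ and $h'=b$. Then separate, discard everything except $Q(a,b)$, and rescale. Mirroring gives $Q'(a,b)$, and $Z(2)=Q(2,1)$ gives $\sZ$.

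Now produce $\kappa$, apply \eqref{eq:cycle}, and discard $\kappa$. For some $\sigma$, and a constant $j$ independent of $t$, we obtain
\[
\sigma\sS\to tv\sX+tv\sY+tw_{\sZ}\sZ+(tw_{\sJ}+j)\sJ.
\]
By \eqref{eq:gain} we can fix $t$ with $tw_{\sZ}>\alpha(tv+tw_{\sJ}+j)$. Suppressing the index $k$, we have shown
\[
\langle m^2g\rangle\to\langle m,p,m\rangle\otimes G,
\]
where $G$ is a graph with $g$ outputs, $n=mg=e^{\Theta(k)}$, and $p\ge n^\alpha$ for large $k$.

The graph $G$ uses at most $g$ variables on each side. Label these injectively by $\mathbb Z_g$. A random translate of $G$ in $\mathbb Z_g^2$ contains a given cell with probability $1/g$. By a union bound, some $g(\lceil2\ln g\rceil+1)$ translates cover all cells. Since $\ln g=O(k)$, parts 1 and 2 of Lemma~\ref{lem:basic} give $\langle g\rangle\otimes G\to\langle g,1,g\rangle$. Setting surplus inner variables to zero, we conclude that
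\[
\langle n^2\rangle\to\langle n,\lceil n^\alpha\rceil,n\rangle.
\]
By Definition~\ref{def:red}, this is the assertion of the theorem over every sufficiently large field.

It remains to treat a small field $\F$. Only finitely many moves were used, so the construction works over an extension of fixed degree $r$. Take a basis $\beta_1,\dots,\beta_r$ of the extension and an $\F$-linear functional $\tau$ on it with $\tau(1)=1$. Expand both factors of each product in the basis, and apply $\tau$ to all coefficients of the decoding identities. Each product is replaced by $r^2$ products over $\F$, and each decoding entry $W$ by the entries $\tau(W\beta_i\beta_j)$. This transformation of rows is $\F$-linear. It multiplies the row sparsity by at most $r^2$, and the rank of the low-rank part by at most $r$. These constants are absorbed by adjusting $\mu$ and $\gamma$.
\end{proof}

\appendix

This appendix contains the proofs deferred from the last two sections.

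\subsection*{Proofs for Section VII}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Composing two reductions gives a matrix $W'(\mathrm{Id}\otimes W)$, with an identity of size $e^{o(k)}$. Split $W=S+D$ and $W'=S'+D'$ into sparse and low-rank parts. Then $S'(\mathrm{Id}\otimes S)$ is sparse, because row sparsities multiply. The remainder $D'(\mathrm{Id}\otimes W)+S'(\mathrm{Id}\otimes D)$ has rank at most $\operatorname{rank}D'+e^{o(k)}\operatorname{rank}D$. This proves transitivity. Tensoring with a third sequence replaces $W$ by $W\otimes\mathrm{Id}$, which preserves row sparsity and relative rank.

(1.) The matrix has one nonzero entry in each row.

(2.) To add a factor $V$, take one instance for each pair of a left and a right variable of $V$. Each new output combines $e^{o(k)}$ old ones. To remove $V$, keep one of its nonzero terms and rescale.

(3.) This is the coefficient extraction of Bini~\cite{bini}. For each pair $(\lambda,\lambda')$ of weights, take the instance in which only left variables of weight $\lambda$ and right variables of weight $\lambda'$ survive. There are $O(k^2)$ instances. The weight-zero part of an output of weight $\nu$ is its sum over the instances with $\lambda+\lambda'=-\nu$.

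(4.) An invertible $d\times d$ matrix is a product of diagonal matrices and transvections. By transitivity it suffices to treat these, and the diagonal case is clear. Let $W$ be the identity with one extra entry in position $(1,2)$. A nonzero entry of $W^{\otimes k}$ has a column word obtained from its row word by changing some letters $1$ to $2$.

Fix $0<\delta<1/4$. Call a word balanced if its number of letters $1$ is within $\delta k$ of $k/d$. By Hoeffding's inequality, at most $2e^{-2\delta^2k}d^k$ words are unbalanced. The entries in an unbalanced row or column thus form a matrix of rank at most $4e^{-2\delta^2k}d^k$. For any other nonzero entry, at most $2\delta k$ letters were changed. Each row has at most $e^{H(2\delta,1-2\delta)k}$ such entries, which is below $e^{\mu k}$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Attach a third kind of variable to the outputs, and consider the trilinear form
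\[
C(a,b)=\sum_{i\in[a]}\sum_{j\in[b]}u_iv_jw_{i+j}.
\]
With $(u,v,w)$ read as (left, right, output), it is $P(a,b)$. Read as (left, output, right), it is $Q(a,b)$. Read as (output, left, right), it is $Q(b,a)$. Each group of three cuts is one statement about $C$ under these three readings.

(1.)--(3.) The extra factor doubles the variables $v$ and $w$. Let $\mathcal P_m$ be the space of polynomials in $z$ of degree less than $m$. The doubled form is $w(uf_0,uf_1)$, where $u\in\mathcal P_a$, $(f_0,f_1)\in\mathcal P_b^2$, and $w$ is a functional on $\mathcal P_{a+b-1}^2$.

For $m\ge2$, the map $\mathcal P_m^2\to\mathcal P_{m+1}$ given by $(f_0,f_1)\mapsto f_0+zf_1$ is onto. Its kernel is $\{(zg,-g):g\in\mathcal P_{m-1}\}$. Choosing a complement to the kernel gives coordinates $(f,g)\in\mathcal P_{m+1}\oplus\mathcal P_{m-1}$. Multiplication by $u$ commutes with the surjection and with the parametrization of the kernel. In these coordinates it is therefore $(f,g)\mapsto(uf,\,ug+\psi(u,f))$ for some bilinear $\psi$. The form becomes
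\[
w_+(uf)+w_-(ug)+w_-(\psi(u,f)).
\]
Give $f$ weight $1$, $w_+$ weight $-1$, and all other variables weight $0$. The last summand has weight $1$. The first two have weight $0$, and they are $C(a,b+1)$ and $C(a,b-1)$, sharing only $u$.

(4.)--(6.) Partition the $v$ and $w$ indices of $C(a,h+r\pi)$ into paired intervals of two kinds:
\begin{align*}
\text{first kind, }0\le t\le r:&\quad v\text{ in }[t\pi,\,t\pi+h),&& w\text{ in }[t\pi,\,t\pi+h+a-1);\\
\text{second kind, }0\le t<r:&\quad v\text{ in }[t\pi+h,\,(t+1)\pi),&& w\text{ in }[t\pi+h+a-1,\,(t+1)\pi).
\end{align*}
If the $v$ index of a term is of the first kind, its $w$ index lies in the paired interval. If its $w$ index is of the second kind, its $v$ index lies in the paired interval. Every remaining term has $v$ of the second kind and $w$ of the first. Give weight $1$ to the $v$ of the second kind, $-1$ to the $w$ of the second kind, and $0$ to all others. The remaining terms get weight $1$, and the terms within pairs get weight $0$.

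A pair of the first kind is $C(a,h)$. After reversing the order of the $u_i$, a pair of the second kind is $C(a,h')$ with the roles of $v$ and $w$ exchanged. The pairs share only $u$. The first reading gives cut 4. The second, with $h$ and $h'$ interchanged, gives cut 5. The third, with $h'=h$ and $a$ renamed $b$, gives cut 6.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
We may replace $T$ by the join. Its $k$th power is then a join of \emph{sectors} $T_{t_1}\otimes\dots\otimes T_{t_k}$. Fix integers $k_t=q_tk+O(1)$ with sum $k$, and keep the sectors in which each $t$ occurs $k_t$ times. There are $D=e^{H(q)k+o(k)}$ of them, each a copy of $U=\bigotimes_tT_t^{\otimes k_t}$. In a left join they contain $D|U|=e^{-o(k)}|T|^k$ outputs, by the choice of $q$. In an output join we set the variables of the other sectors to zero, and no output is lost.

In both parts we tensor with $P(a,b)^{\otimes\ell}$, supplied by \eqref{eq:interp}. Its left variables, right variables and outputs are indexed by words $\mathbf i,\mathbf j,\mathbf o$, with a term whenever $\mathbf i+\mathbf j=\mathbf o$. Norms below are Euclidean.

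(1.) Take $a$ large, and put
\[
b=a\lceil\ln a\rceil,\qquad \delta=\frac{a+1}{a+b-1},\qquad\lambda=\frac{H(q)}{(1-2\delta)\ln a-1},\qquad\ell=\lceil\lambda k\rceil,\qquad\ell_1=\lfloor\delta\ell\rfloor.
\]
Some set of at least $a^\ell/(\ell+1)^a$ words in $[a]^\ell$ has a common composition. A Hamming ball of radius $2\ell_1$ has at most $2^\ell a^{2\ell_1}$ words. Since $\ln2<1$, for large $k$ we can greedily choose $D$ words of that composition at mutual distance greater than $2\ell_1$. Label the sectors by these words.

For a label $\mathbf h$ and an output word $\mathbf o$, let $\mathbf i^*$ be the word closest to $\mathbf h$ among the $\mathbf i$ that occur in $\mathbf o$. It is unique, because each coordinate ranges over an interval. Give a left variable weight $\|\mathbf i\|^2$. In the sector labelled $\mathbf h$, give a right variable weight $2\mathbf h\cdot\mathbf j$, and an output weight $\|\mathbf h\|^2-2\mathbf h\cdot\mathbf o-\|\mathbf i^*-\mathbf h\|^2$. These weights are well defined because sectors share neither right variables nor outputs. A term has weight $\|\mathbf i-\mathbf h\|^2-\|\mathbf i^*-\mathbf h\|^2$, so part 3 of Lemma~\ref{lem:basic} keeps exactly the terms with $\mathbf i=\mathbf i^*$.

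In a coordinate with label $h$, the surviving pairs $(i,j)$ are the $b-2$ \emph{central} pairs $(h,j)$ with $0<j<b-1$, and the $a+1$ \emph{boundary} pairs $(i,0)$ with $i\le h$ and $(i,b-1)$ with $i\ge h$. Keep the outputs with exactly $\ell_1$ boundary coordinates. Since $\delta$ is the proportion of boundary pairs, these form a fraction $e^{-o(k)}$.

Every word $\mathbf i$ still used in a sector is now within Hamming distance $\ell_1$ of its label. Different sectors therefore no longer share left variables. Within a sector, the values of $\mathbf j$ in the central coordinates are arbitrary and do not affect $\mathbf i$. The sector is thus
\[
U\otimes X\big((b-2)^{\ell-\ell_1}\big)\otimes G,
\]
where $G$ is the graph obtained by identifying all central values of $j$. It has $\binom{\ell}{\ell_1}(a+1)^{\ell_1}$ outputs. The labels have a common composition, so $G$ is the same for all sectors, up to renaming.

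The sectors are disjoint copies of one system, which gives a factor $\langle D\rangle$. We have proved the stated reduction with $\sigma=\lambda\ln(a+b-1)$, $\sigma'=H(q)$, and
\[
\xi=\lambda(1-\delta)\ln(b-2),\qquad\zeta=\lambda\big(H(\delta,1-\delta)+\delta\ln(a+1)\big).
\]
As $a\to\infty$ we have $\delta\to0$, $\xi\to H(q)$ and $\zeta\to0$.

(2.) Take $a=b\ge8$, $\lambda=H(q)/\ln(2a)$ and $\ell=\lceil\lambda k\rceil$. For large $k$ we have $(2a-1)^\ell\le D$. Label one sector by each word $\mathbf h\in[2a-1]^\ell$, and set the variables of all other sectors to zero.

Give an output weight $\|\mathbf o\|^2$. In the sector labelled $\mathbf h$, give a left variable weight $-2\mathbf h\cdot\mathbf i$ and a right variable weight $\|\mathbf h\|^2-2\mathbf h\cdot\mathbf j$. A term has weight $\|\mathbf o-\mathbf h\|^2$. After keeping weight zero, each sector contributes only to the outputs with $\mathbf o=\mathbf h$. We obtain disjoint systems $U\otimes Z(\prod_s\nu(h_s))$, one for each $\mathbf h$, where $\nu(h)=\min\{h+1,\,2a-1-h\}$.

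For uniform $h$, the nonnegative quantity $\ln(a/\nu(h))$ has mean $2\ln(a^a/a!)/(2a-1)<1$. By Markov's inequality, at least half of the words have $\prod_s\nu(h_s)\ge(a/e^2)^\ell$. Keep these, and shorten their inner products to length $\lceil(a/e^2)^\ell\rceil$. This proves the reduction with $\sigma=\sigma'=\lambda\ln(2a-1)$ and $\xi=\lambda(\ln a-2)$. As $a\to\infty$, $\xi\to H(q)$.
\end{proof}

\subsection*{Proofs for Section VIII}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
Define a linear price on $\mathcal R$ by $\operatorname{pr}(w)=w_{\sZ}-w_{\sJ}-x(w_{\sX}+w_{\sY})$. We first show that it is nonpositive on $\cone_0$. This holds by definition when $w_{\sX}+w_{\sY}>0$. For any other $w\in\cone_0$, put $t=|w_{\sX}+w_{\sY}|+1$. Given $\eta>0$, choose $w'\in\cone_0$ with $w'_{\sX}+w'_{\sY}=1$ and $\operatorname{pr}(w')>-\eta$. Then $\operatorname{pr}(w+tw')\le0$, so $\operatorname{pr}(w)<t\eta$. Let $\eta\to0$.

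Now set
\[
\varphi(T)=\sup\{\operatorname{pr}(w):\ w\in\mathcal R,\ w-T\in\cone\}.
\]
It is mirror invariant, and discarding gives $\varphi(T)\ge-\ln|T|$. If $w-P(a,b)\in\cone$, adding the move \eqref{eq:interp} gives a vector of $\cone_0$ with price $\operatorname{pr}(w)$. Hence $\varphi(P(a,b))\le0$.

Suppose $T+w\to\sum_tq_tT_t+w'$ is a move with $w,w'\in\mathcal R$. Since $\cone$ is closed under addition and positive scaling,
\[
\varphi(T)\ge\sum_tq_t\varphi(T_t)+\operatorname{pr}(w'-w).
\]
Apply this to Lemma~\ref{lem:sep} and let $\eta\to0$. For cuts 4 and 5 we get $\varphi(T)\ge\sum_tq_t\varphi(T_t)-xH(q)$. In cut 4 the left side is at most $0$, so $\varphi$ is finite on $Q$, and hence on $Q'$. Multiplying by $|T|$ turns the inequality into $\Phi(T)\ge\sum_t\Phi(T_t)$.

For cut 6 we get $\varphi(T)\ge\sum_tq_t\varphi(T_t)+H(q)$. Choosing $q_t$ proportional to $e^{\varphi(T_t)}$ turns this into $e^{\varphi(T)}\ge\sum_te^{\varphi(T_t)}$.

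In cuts 1 and 2 the factor $X(2)$ doubles the number of outputs and replaces $\varphi(T)$ by $\varphi(T)-x\ln2$. The same calculation gives $2\Phi(T)\ge\Phi(T_1)+\Phi(T_2)$. In cut 3 the factor $Z(2)$ replaces $\varphi(T)$ by $\varphi(T)+\ln2$, which gives $2e^{\varphi(T)}\ge e^{\varphi(T_1)}+e^{\varphi(T_2)}$.

Thus $\Phi_P(a,\cdot)$, $\Phi_Q(a,\cdot)$ and $E(\cdot,b)$ are concave sequences. With $\pi=h+h'+a-1$, cuts 4 to 6 give
\begin{align*}
\Phi_P(a,h+r\pi)&\ge(r+1)\Phi_P(a,h)+r\Phi_Q(a,h'),\\
\Phi_Q(a,h'+r\pi)&\ge(r+1)\Phi_Q(a,h')+r\Phi_P(a,h),\\
E(h+r(2h+b-1),b)&\ge(2r+1)E(h,b).
\end{align*}
A concave sequence $f$ satisfies $f(s+1)-f(s)\ge(f(s')-f(s))/(s'-s)$ for all $s'>s$. Take for $s'$ the argument that grows with $r$ in each line, and let $r\to\infty$. This gives \eqref{eq:slope1} and \eqref{eq:slope2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{gasp} R. G. L. D'Oliveira, S. El Rouayheb, and D. Karpuk, ``GASP codes for secure distributed matrix multiplication,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.

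\bibitem{tables} R. G. L. D'Oliveira, S. El Rouayheb, D. Heinlein, and D. Karpuk, ``Degree tables for secure distributed matrix multiplication,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol. 2, 2021.

\bibitem{hk} J. E. Hopcroft and L. R. Kerr, ``On minimizing the number of multiplications necessary for matrix multiplication,'' \emph{SIAM J. Appl. Math.}, vol. 20, 1971.

\bibitem{bd} R. W. Brockett and D. Dobkin, ``The number of multiplications required for matrix multiplication,'' \emph{SIAM J. Comput.}, vol. 5, 1976.

\bibitem{cop} D. Coppersmith, ``Rapid multiplication of rectangular matrices,'' \emph{SIAM J. Comput.}, vol. 11, 1982.

\bibitem{thin} ``Optimal bilinear complexity for thin rectangular matrix multiplication,'' arXiv:2612.07975, 2026.

\bibitem{oa1} OpenAI, ``Complex matrix multiplication below 2.258 and rectangular bounds,'' preprint, github.com/openai/math, 2026.

\bibitem{oa2} OpenAI, ``An upper bound of 9/4 for the matrix multiplication exponent,'' preprint, github.com/openai/math, 2026.

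\bibitem{uzn} P. Uzna\'nski, ``Rectangular matrix multiplication from polynomial products,'' arXiv:2610.10494, 2026.

\bibitem{ams} N. Alon, A. Moitra, and B. Sudakov, ``Nearly complete graphs decomposable into large induced matchings and their applications,'' in \emph{Proc. STOC}, 2012.

\bibitem{fvy} A. Fazeli, A. Vardy, and E. Yaakobi, ``Codes for distributed PIR with low storage overhead,'' in \emph{Proc. ISIT}, 2015.

\bibitem{pan} V. Y. Pan, ``New fast algorithms for matrix operations,'' \emph{SIAM J. Comput.}, vol. 9, 1980.

\bibitem{aw} J. Alman and R. Williams, ``Probabilistic rank and matrix rigidity,'' in \emph{Proc. STOC}, 2017.

\bibitem{alman} J. Alman, ``Kronecker products, low-depth circuits, and low-complexity rigidity,'' in \emph{Proc. STOC}, 2021.

\bibitem{avw} J. Alman and V. Vassilevska Williams, ``Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs,'' preprint, 2026 (cited from memory).

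\bibitem{bini} D. Bini, ``Relations between exact and approximate bilinear algorithms. Applications,'' \emph{Calcolo}, vol. 17, 1980.

\end{thebibliography}

\end{document}
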